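\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\reg}{\textnormal{reg}}
\newcommand{\sing}{\textnormal{sing}}
\newcommand{\alg}{\textnormal{alg}}
\newcommand{\tp}{\textnormal{top}}

\begin{document}

\title[A short proof of a classification of Leavitt path algebras]{A short proof of the classification of unital simple Leavitt path algebras of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

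\begin{abstract}
We give a short proof of the theorem of Ruiz and Tomforde that simple Leavitt path algebras of graphs with finitely many vertices and infinitely many edges are classified up to Morita equivalence by the $K_0$-group and the number of singular vertices, and that graphs with the same invariant are related by the moves (S), (O), (I), and (R). The version in terms of $K_0$ and $K_1$, for fields with no free quotients, is included. The original proof quotes S\o rensen's geometric classification of graph $C^*$-algebras. We use no classification theorem. Instead, we border an integer matrix with one large positive row and column, which turns the ordinary reduction to Smith normal form into a sequence of moves on graphs.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

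Much of what is known about Morita equivalence of unital simple Leavitt path algebras comes from symbolic dynamics. Certain moves on a graph $E$ leave the Morita equivalence class of $L_K(E)$ unchanged, and they can be combined to perform row and column additions on $A_E-I$, where $A_E$ is the vertex matrix. Since $K_0^\alg(L_K(E))$ is a cokernel computed from this matrix, one would like to classify the algebras by reducing to Smith normal form. The obstacle is that a graph cannot have a negative number of edges, so the reduction has to be rearranged to respect positivity.

For finite graphs this was done by Franks \cite{Fra} in his classification of irreducible shifts of finite type. Abrams, Louly, Pardo, and Smith \cite{ALPS} deduced that the $K_0^\alg$-group and the sign of $\det(I-A_E^t)$ determine a purely infinite simple Leavitt path algebra of a finite graph up to Morita equivalence. S\o rensen \cite{Sor} adapted Franks's reduction to a standard form so as to allow infinite emitters, and found that no sign condition is then needed. Ruiz and Tomforde \cite[Theorems~7.1 and~7.4]{RT} used S\o rensen's theorem to show that, for simple graphs with finitely many vertices and infinitely many edges, the pair $(K_0^\alg(L_K(E)),|E^0_\sing|)$ is a complete Morita equivalence invariant. The hard direction of their result is the quotation of \cite[Theorem~4.8]{Sor}. Another way to handle positivity is Boyle's factorization theorem \cite[Theorem~5.1]{Boy}, extended to rectangular matrices by Eilers, Restorff, Ruiz, and S\o rensen \cite{ERRS2}. It gives finer information, since it factors a prescribed equivalence of matrices, but it is a substantial theorem in its own right.

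In this paper we prove all of \cite[Theorems~7.1 and~7.4]{RT} without Franks's standard form and without a factorization theorem. The idea is to attach to an \emph{arbitrary} integer matrix $M$ the bordered matrices
$$\begin{pmatrix} 1 & b \\ a & M+ab \end{pmatrix},$$
where the column $a$ and the row $b$ are large enough to make every entry positive. Adding the first row or column to another one changes the border and leaves $M$ alone, so the choice of border does not matter. Adding any other row or column to a lower row or a later column of $M+ab$ performs the same addition on $M$. Hence $M$ may be reduced to Smith normal form with no attention to positivity. To apply this to a graph we need only a positive matrix with a $1$ in the corner, and one outsplitting at an infinite emitter supplies that entry.

We have not seen this bordering argument (Proposition~\ref{border-prop}) elsewhere, and it is the source of the simplification. The remaining ingredients are known in substance. The derived moves and the first reductions of a graph come from \cite{Fra} and \cite[\S\S5--7]{Sor}. The invariance of $|E^0_\sing|$ is obtained by passing to the algebraic closure, an idea that \cite{RT} credits to Pardo. We prove all of these steps here. Apart from basic facts about graph algebras, Morita equivalence, and integer matrices, we quote only the graph criterion for simplicity and the computation of the $K$-groups.

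Section~\ref{prelim-sec} fixes notation. In Section~\ref{moves-sec} we reduce the four basic moves to two, determine their effect on the algebras, and derive row and column additions from them. In Section~\ref{simple-sec} we make the matrix of a simple graph positive, and Section~\ref{border-sec} contains the bordering argument. In Section~\ref{K-sec} we recover the number of singular vertices from $K$-theory. The classification is Theorem~\ref{main-thm} in Section~\ref{class-sec}.

\smallskip

\noindent \textsc{Terminology:} Graphs are countable and are identified when isomorphic. They have finitely many vertices, except that we allow arbitrary intermediate graphs in Theorem~\ref{main-thm}(h). Morita equivalence of Leavitt path algebras means Morita equivalence as rings, and for $C^*$-algebras we speak of strong Morita equivalence. The rank of an abelian group is its torsion-free rank.

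%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries} \label{prelim-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}
Let $E=(E^0,E^1,r,s)$ be a graph. A vertex is a \emph{source} if it receives no edges, a \emph{sink} if it emits none, and an \emph{infinite emitter} if it emits infinitely many. Sinks and infinite emitters form the set $E^0_\sing$ of \emph{singular} vertices, and the others form the set $E^0_\reg$ of \emph{regular} vertices. A \emph{loop} is an edge $e$ with $s(e)=r(e)$.

The \emph{vertex matrix} $A_E$ has as its $(u,v)$ entry the number of edges from $u$ to $v$. We put $D_E:=A_E-I$, with the convention that a sum having a term $\infty$ equals $\infty$. The rows of $D_E$ at the regular vertices form an $E^0_\reg\times E^0$ integer matrix, which we denote by $P_E$.
\end{definition}

\begin{definition} \label{LPA-def}
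For a field $K$, the \emph{Leavitt path algebra} $L_K(E)$ is the universal $K$-algebra generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
\begin{enumerate}
\item $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$,
\item $e^*f=\delta_{e,f}\,r(e)$, and
\item $v=\sum_{s(e)=v}ee^*$ for $v\in E^0_\reg$.
\end{enumerate}
The \emph{graph $C^*$-algebra} $C^*(E)$ is the universal $C^*$-algebra for the same relations, with each $v$ a projection and $e^*$ the adjoint of $e$.
\end{definition}

The vertices are nonzero and their sum is the identity. The elements $\alpha\beta^*$, where $\alpha$ and $\beta$ are paths (possibly vertices) with $r(\alpha)=r(\beta)$, span $L_K(E)$ and span a dense subspace of $C^*(E)$.

For $V\subseteq E^0$ the \emph{corner} $VL_K(E)V$ is $\sum_{v,w\in V}vL_K(E)w$. It is \emph{full} if $V$ generates $L_K(E)$ as an ideal. A full corner is Morita equivalent to the whole ring, and a full corner of a $C^*$-algebra is strongly Morita equivalent to it. Two unital rings $R$ and $S$ are Morita equivalent exactly when $S\cong qM_n(R)q$ for some $n$ and some full idempotent $q$, and the center of $qM_n(R)q$ is then $Z(R)q$ (see \cite[\S18]{Lam}). Simplicity and $K$-theory are Morita invariants.

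%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moves on Graphs} \label{moves-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall the moves of \cite{Sor} and \cite{RT}. All partitions below have nonempty parts.

\begin{definition}[Move (O): Outsplit]
Let $w$ be a vertex that is not a sink, and let $s^{-1}(w)=\mathcal{E}_1\sqcup\dots\sqcup\mathcal{E}_m$ with at most one part infinite. The graph $E_O$ is formed by replacing $w$ with vertices $w^1,\dots,w^m$, replacing each edge $e$ into $w$ with copies $e^1,\dots,e^m$ where $e^i$ ends at $w^i$, and making the edges of $\mathcal{E}_j$ and their copies start at $w^j$.
\end{definition}

\begin{definition}[Move (I): Insplit]
Let $w$ be a regular vertex that is not a source, and let $r^{-1}(w)=\mathcal{E}_1\sqcup\dots\sqcup\mathcal{E}_m$. The graph $E_I$ is formed by replacing $w$ with vertices $w^1,\dots,w^m$, replacing each edge $e$ out of $w$ with copies $e^1,\dots,e^m$ where $e^i$ starts at $w^i$, and making the edges of $\mathcal{E}_j$ and their copies end at $w^j$.
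\end{definition}

\begin{definition}[Moves (C), (S), and (R): Collapse and its special cases]
Let $w$ be a regular vertex with no loop. The graph $E_C$ is formed by deleting $w$ and all edges that meet it, and adding an edge $[ef]$ from $s(e)$ to $r(f)$ for each $e\in r^{-1}(w)$ and $f\in s^{-1}(w)$. This is Move~(C). It is called Move~(S) when $w$ is a source, and Move~(R) when $s^{-1}(w)$ and $s(r^{-1}(w))$ each have exactly one element.
\end{definition}

\begin{definition}
\emph{Move equivalence}, written $\sim_M$, is the equivalence relation generated by (S), (O), (I), and (R).
\end{definition}

\begin{lemma}[Cf.~Theorem~5.2 of \cite{Sor}] \label{generate-lem}
The moves (O) and (C) generate the relation $\sim_M$.
\end{lemma}

\begin{proof}
Let $w$ be regular with no loop. If $w$ is a source, collapsing it is Move~(S). Otherwise, insplit $w$ by grouping its incoming edges according to their sources, and then outsplit each copy of $w$ by separating all of its outgoing edges. Move~(R) applies at each resulting copy of $w$, and performing all of these moves gives $E_C$. Thus $E\sim_M E_C$.

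For the converse only (I) needs attention. Given the data of an insplitting, form a graph $H$ from $E$ by adding vertices $w^1,\dots,w^m$, redirecting the edges of $\mathcal{E}_j$ to end at $w^j$, and adding one edge from each $w^j$ to $w$. Collapsing $w^1,\dots,w^m$ in $H$ gives $E$, while collapsing $w$ gives $E_I$.
\end{proof}

In the next two proofs, the image of $e^*$ is always obtained by applying $*$ to the formula for the image of $e$. The same formulas then define homomorphisms of Leavitt path algebras and $*$-homomorphisms of graph $C^*$-algebras.

\begin{proposition}[Cf.~Theorem~3.2 of \cite{BP}] \label{O-prop}
We have $L_K(E)\cong L_K(E_O)$ for every field $K$, and $C^*(E)\cong C^*(E_O)$.
\end{proposition}

\begin{proof}
Regard a vertex $v\neq w$, or an edge $e$ with $r(e)\neq w$, as having the single copy $v^1$ or $e^1$. Number the parts so that $\mathcal{E}_j$ is finite for $j<m$, and put
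$$q_{v,1}:=v\ \ (v\neq w),\qquad q_{w,j}:=\sum_{e\in\mathcal{E}_j}ee^*\ \ (j<m),\qquad q_{w,m}:=w-\sum_{j<m}q_{w,j}.$$
These are orthogonal idempotents with $\sum_i q_{v,i}=v$. Also $q_{w,j}e=e$ for $e\in\mathcal{E}_j$, and $q_{w,m}=\sum_{e\in\mathcal{E}_m}ee^*$ if $\mathcal{E}_m$ is finite. Define
$$\phi(v):=\sum_i v^i,\qquad \phi(e):=\sum_i e^i,\qquad \psi(v^i):=q_{v,i},\qquad \psi(e^i):=e\,q_{r(e),i}.$$
Relations (1) and (2) are immediate for both families, and (3) follows from
$$\phi(e)\phi(e)^*=\sum_i e^i(e^i)^*\qquad\text{and}\qquad\sum_i\psi(e^i)\psi(e^i)^*=ee^*.$$
The first of these identities also gives $\phi(q_{v,i})=v^i$. Hence $\phi\psi$ and $\psi\phi$ fix the generators.
\end{proof}

\begin{proposition}[Cf.~Theorem~3.1 of \cite{CG}] \label{C-prop}
Let $E_C$ be formed by collapsing $w$, and let $p:=1-w$. For every field $K$, the corner $pL_K(E)p$ is full and isomorphic to $L_K(E_C)$. Likewise, $pC^*(E)p$ is full and isomorphic to $C^*(E_C)$.
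\end{proposition}

\begin{proof}
Throughout, $e$ ranges over $r^{-1}(w)$, $f$ ranges over $s^{-1}(w)$, and $x$ denotes a vertex or edge common to $E$ and $E_C$. The corner is full because $w=\sum_f fpf^*$.

Since $\sum_f(ef)(ef)^*=ee^*$, there is a homomorphism $\phi:L_K(E_C)\to pL_K(E)p$ with $\phi(x)=x$ and $\phi([ef])=ef$. The corner is spanned by the $\alpha\beta^*$ in which neither path starts at $w$. If the two paths end at $w$, then $\alpha\beta^*=\sum_f(\alpha f)(\beta f)^*$. Every path that neither starts nor ends at $w$ lies in the image of $\phi$, as does its adjoint, so $\phi$ is onto.

For injectivity, consider matrices over $L_K(E_C)$ indexed by the finite set $\{0\}\sqcup s^{-1}(w)$, with matrix units $\epsilon_{ij}$. Put
\begin{align*}
\psi(x)&:=x\,\epsilon_{00}, & \psi(w)&:=\sum_f r(f)\,\epsilon_{ff},\\
\psi(f)&:=r(f)\,\epsilon_{f0}, & \psi(e)&:=\sum_f\, [ef]\,\epsilon_{0f}.
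\end{align*}
Then $\psi(e)^*\psi(e)=\psi(w)=\sum_f\psi(f)\psi(f)^*$ and $\psi(e)\psi(e)^*=\sum_f[ef][ef]^*\epsilon_{00}$, and the other relations for $E$ follow at once. So $\psi$ extends to a homomorphism on $L_K(E)$. It satisfies $\psi(\phi(y))=y\,\epsilon_{00}$ for all $y$, and hence $\phi$ is injective. The same argument works for the $C^*$-algebras, since a $*$-homomorphism has closed range.
\end{proof}

\begin{theorem} \label{moves-thm}
Suppose $E\sim_M F$. Then $E$ and $F$ have equally many sinks and equally many infinite emitters, $C^*(E)$ is strongly Morita equivalent to $C^*(F)$, and $L_K(E)$ is Morita equivalent to $L_K(F)$ for every field $K$. Moreover, there is a chain of move equivalent graphs from $E$ to $F$ in which the Leavitt path algebras of consecutive graphs have isomorphic full corners determined by sets of vertices.
\end{theorem}

\begin{proof}
By Lemma~\ref{generate-lem} it suffices to consider one move (O) or (C) at a vertex $w$. An edge into $w$ is replaced by a finite nonzero number of edges, so each vertex other than $w$ remains a sink, a regular vertex, or an infinite emitter, as it was before. A collapsed vertex is regular. In an outsplitting the vertices $w^j$ are regular, except that exactly one of them is an infinite emitter when $w$ is. The other claims follow from Propositions~\ref{O-prop} and~\ref{C-prop}.
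\end{proof}

\begin{lemma}[Cf.~\cite{Fra}, \S7 of \cite{Sor}, and \cite{ERRS1}] \label{add-lem}
Suppose that $E$ has an edge from $u$ to $v$, where $u\neq v$.
\begin{itemize}
\item[(a)] If $u$ emits at least two edges, then adding column $u$ of $D_E$ to column $v$ gives $D_F$ for a graph $F\sim_M E$.
\item[(b)] If $v$ is regular and receives at least two edges, then adding row $v$ of $D_E$ to row $u$ gives $D_F$ for a graph $F\sim_M E$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an edge $e$ from $u$ to $v$.

For (a), outsplit $u$ with $\mathcal{E}_1=\{e\}$ and $\mathcal{E}_2=s^{-1}(u)\setminus\{e\}$. The vertex $u^1$ is regular and has no loop. Collapse it, and rename $u^2$ as $u$. The net effect is to delete $e$ and to add an edge from $s(f)$ to $v$ for each $f\in r^{-1}(u)$. So $A_E(x,v)$ changes by $A_E(x,u)-\delta_{x,u}=D_E(x,u)$ for each vertex $x$, and the other columns are unchanged.

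For (b), insplit $v$ with $\mathcal{E}_1=\{e\}$ and $\mathcal{E}_2=r^{-1}(v)\setminus\{e\}$, collapse $v^1$, and rename $v^2$ as $v$. This deletes $e$ and adds an edge from $u$ to $r(f)$ for each $f\in s^{-1}(v)$. So $A_E(u,x)$ changes by $D_E(v,x)$, and the other rows are unchanged.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple Graphs} \label{simple-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}
A graph is \emph{simple} if every cycle has an exit and every vertex can reach, by a path, each singular vertex and some vertex of each infinite path.
\end{definition}

For any graph $E$ and any field $K$, the ring $L_K(E)$ is simple if and only if $E$ is simple \cite[Theorem~6.18 and Proposition~6.20]{Tom}. By Theorem~\ref{moves-thm}, every graph that is move equivalent to a simple graph is therefore simple.

\begin{definition}
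A graph $E$ is \emph{positive} if every entry of $D_E$ is at least $1$ and the row of each singular vertex consists entirely of $\infty$'s.
\end{definition}

We list regular vertices first. Then a positive graph $E$ is determined by $P_E$, and every $k\times n$ matrix of positive integers with $k<n$ arises from a positive graph with $n-k$ infinite emitters.

\begin{proposition}[Cf.~\S6 of \cite{Sor}] \label{positive-prop}
Let $E$ be a simple graph with infinitely many edges. For every sufficiently large $k$ there is a positive graph $E'\sim_M E$ with exactly $k$ regular vertices, which can be ordered so that the upper left entry of $P_{E'}$ is $1$.
\end{proposition}

\begin{proof}
Collapse regular vertices that have no loop, one at a time, until none are left. The resulting graph, still called $E$, is simple and has an infinite emitter. Each of its vertices is singular or carries a loop, so by simplicity every vertex reaches every vertex. In particular there are no sinks, and each regular vertex emits an edge that is not a loop. Thus every vertex emits at least two edges, and Lemma~\ref{add-lem}(a) applies to every edge that is not a loop. This remains true in the next two steps, which only add edges.

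Suppose that $D_E(x,u)=\infty$ and that there is an edge from $u$ to $v\neq u$. Let $F$ be obtained from $E$ by changing the $(x,v)$ entry to $\infty$. Adding column $u$ to column $v$ produces the same matrix from $D_E$ as from $D_F$, so $E\sim_M F$. The row of an infinite emitter has at least one infinite entry, so by spreading such entries along paths we may make all of these rows identically $\infty$.

Now every vertex has a loop, so $D_E\geq 0$, and every row of $D_E$ has a positive entry. If $D_E(x,u)>0$ and there is an edge from $u$ to $v\neq u$, then adding column $u$ to column $v$ makes the $(x,v)$ entry positive and decreases no entry. Spreading positive entries along paths in this way, we arrive at a positive graph.

Finally, outsplit an infinite emitter $z$, letting $\mathcal{E}_1$ consist of two edges from $z$ to each vertex and $\mathcal{E}_2$ of the remaining edges from $z$. The new graph is positive and has one more regular vertex, $z^1$. This vertex has exactly two loops, so its diagonal entry in the new matrix $D$ is $1$. The step may be repeated as often as we like.
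\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bordering an integer matrix} \label{border-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}
An integer matrix is \emph{positive} if all of its entries are at least $1$. We write $\approx$ for the equivalence relation on positive $k\times n$ matrices generated by adding one row to another and adding one column to another.
\end{definition}

The hypotheses of Lemma~\ref{add-lem} always hold in a positive graph, and column additions do not affect its infinite rows. Hence, for positive graphs $E$ and $F$,
\begin{equation} \label{approx-eq}
P_E\approx P_F\quad\Longrightarrow\quad E\sim_M F.
\end{equation}

\begin{proposition} \label{border-prop}
Let $2\leq k<n$, and let $P$ and $Q$ be positive $k\times n$ matrices whose upper left entries are $1$. If $\coker P^t\cong\coker Q^t$, then $P\approx Q$.
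\end{proposition}

\begin{proof}
For any $(k-1)\times(n-1)$ integer matrix $M$, any column $a\in\Z^{k-1}$, and any row $b\in\Z^{n-1}$, put
\begin{equation} \label{border-eq}
B(M;a,b):=\begin{pmatrix}1&b\\a&M+ab\end{pmatrix}=\begin{pmatrix}1&0\\a&I\end{pmatrix}\begin{pmatrix}1&0\\0&M\end{pmatrix}\begin{pmatrix}1&b\\0&I\end{pmatrix}.
\end{equation}
Call $(a,b)$ a \emph{border} for $M$ if this matrix is positive. Every $M$ has a border, since we may take all entries of $a$ and $b$ to be large.

Raising one entry of $a$ by $1$ adds the first row of $B(M;a,b)$ to another row. Raising one entry of $b$ by $1$ adds the first column to another column. Any two borders for $M$ can be raised to a common one, so the $\approx$-class of $B(M;a,b)$ depends only on $M$. Denote it by $\langle M\rangle$.

Let $U$ be the elementary matrix that adds one row of $M$ to another. The corresponding addition among the last $k-1$ rows turns $B(M;a,b)$ into $B(UM;Ua,b)$, and so $\langle UM\rangle=\langle M\rangle$. This holds for every integer matrix $M$, whence $\langle U^{-1}M\rangle=\langle M\rangle$ as well. In the same way, a column addition $V$ turns $B(M;a,b)$ into $B(MV;a,bV)$. Elementary matrices generate the special linear groups over $\Z$, so
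\begin{equation} \label{SL-eq}
\langle UMV\rangle=\langle M\rangle\qquad\text{for all }U\in\SL_{k-1}(\Z)\text{ and }V\in\SL_{n-1}(\Z).
\end{equation}

Now let $\Delta=UMV$ be the Smith normal form of $M$, where $U$ and $V$ are invertible over $\Z$. If $\det U=-1$, negate the first row of $U$ and the first column of $V$. This does not change the diagonal matrix $\Delta$. If after this $\det V=-1$, negate the last column of $V$. This does not change $\Delta$ either, because the last column of $\Delta$ is zero when $k<n$. Thus $\langle M\rangle=\langle\Delta\rangle$ by \eqref{SL-eq}. The Smith normal form is determined by the size of $M$ and the group $\coker M^t$, and \eqref{border-eq} shows that $\coker M^t\cong\coker B(M;a,b)^t$.

Every matrix with upper left entry $1$ has the form $B(M;a,b)$. So $P$ and $Q$ both lie in $\langle\Delta\rangle$ for one and the same $\Delta$.
\end{proof}

\begin{remark}
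The inequality $k<n$, which expresses the presence of a singular vertex, was used only to correct the sign of $\det V$. It cannot be dropped: the matrices $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&2\\1&1\end{smallmatrix}\right)$ have trivial cokernels but different determinants. This is the point at which the sign condition for finite graphs disappears.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$K$-theory and the number of singular vertices} \label{K-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G_E$ and $N_E$ be the cokernel and the kernel of $P_E^t:\Z^{E^0_\reg}\to\Z^{E^0}$. Then $N_E$ is free abelian of finite rank, and
\begin{equation} \label{rank-eq}
|E^0_\sing|=\rank G_E-\rank N_E.
\end{equation}
By \cite[Theorem~3.1]{DT},
\begin{equation} \label{top-eq}
K_0^\tp(C^*(E))\cong G_E\qquad\text{and}\qquad K_1^\tp(C^*(E))\cong N_E.
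\end{equation}
For any field $K$ there is a long exact sequence
$$\cdots\to K_i^\alg(K)^{E^0_\reg}\xrightarrow{\ P_E^t\ }K_i^\alg(K)^{E^0}\to K_i^\alg(L_K(E))\to K_{i-1}^\alg(K)^{E^0_\reg}\xrightarrow{\ P_E^t\ }\cdots.$$
This is \cite[Theorem~7.6]{ABC} for row-finite graphs and \cite[Theorem~3.1]{GRTW} in general. The groups $K_i^\alg(K)$ for $i=-1,0,1$ are $0$, $\Z$, and $K^\times$. Since $N_E$ is free, it follows that
\begin{equation} \label{alg-eq}
K_0^\alg(L_K(E))\cong G_E\quad\text{and}\quad K_1^\alg(L_K(E))\cong N_E\oplus(G_E\otimes_\Z K^\times).
\end{equation}

\begin{definition}[Cf.~\S6 of \cite{RT}]
A field $K$ \emph{has no free quotients} if no quotient of $K^\times$ is a nonzero free abelian group, or equivalently if $\Hom(K^\times,\Z)=0$.
\end{definition}

An algebraically closed field has no free quotients, because its group of units is divisible.

\begin{lemma} \label{count-lem}
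If $K$ has no free quotients, then
$$|E^0_\sing|=\rank K_0^\alg(L_K(E))-\rank\Hom\big(K_1^\alg(L_K(E)),\Z\big).$$
\end{lemma}

\begin{proof}
We have $\Hom(G_E\otimes_\Z K^\times,\Z)\cong\Hom(G_E,\Hom(K^\times,\Z))=0$. Now apply \eqref{alg-eq} and \eqref{rank-eq}.
\end{proof}

For a general field we extend scalars, as in \cite[\S6]{RT}. A Morita equivalence of rings need not be $K$-linear, so it must first be adjusted by an automorphism of $K$ (cf.~\cite[Proposition~1.2]{KMMS}).

\begin{lemma} \label{extend-lem}
Let $E$ and $F$ be simple graphs with infinitely many edges, and let $K$ be a field with algebraic closure $\overline{K}$. If $L_K(E)$ is Morita equivalent to $L_K(F)$, then $L_{\overline{K}}(E)$ is Morita equivalent to $L_{\overline{K}}(F)$.
\end{lemma}

\begin{proof}
We first check the well-known fact that the center of $L_K(E)$ is $K$. Write a central element as a finite sum $c=\sum\lambda_{\alpha,\beta}\,\alpha\beta^*$, and choose an edge $e$ occurring in none of the paths $\alpha,\beta$. Then $e^*\alpha\beta^*e=0$ unless $\alpha=\beta=s(e)$, so $c\,r(e)=e^*ce=\lambda r(e)$ for some $\lambda\in K$. Thus $c-\lambda$ is not invertible. The center of a simple unital ring is a field, so $c=\lambda$. The same applies to $F$.

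Take a ring isomorphism $\theta:L_K(F)\to qM_n(L_K(E))q$ with $q$ a full idempotent. Comparing centers gives an automorphism $\sigma$ of $K$ with $\theta(\lambda)=\sigma(\lambda)q$. The defining relations have integer coefficients, so $L_K(F)$ has a ring automorphism that fixes the generators and acts on scalars by $\sigma^{-1}$. After composing $\theta$ with it, we may assume that $\theta$ is $K$-linear. Tensoring with $\overline{K}$ over $K$ then gives $L_{\overline{K}}(F)\cong qM_n(L_{\overline{K}}(E))q$, and $q$ is still full.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of unital simple Leavitt path algebras of infinite graphs} \label{class-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}[Theorems~7.1 and~7.4 of \cite{RT}] \label{main-thm}
Let $K$ be a field, and let $E$ and $F$ be simple graphs, each with finitely many vertices and infinitely many edges. The following are equivalent:
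\begin{itemize}
\item[(a)] The rings $L_K(E)$ and $L_K(F)$ are Morita equivalent.
\item[(b)] $K_0^\alg(L_K(E))\cong K_0^\alg(L_K(F))$ and $|E^0_\sing|=|F^0_\sing|$.
\item[(c)] The rings $L_{\overline{K}}(E)$ and $L_{\overline{K}}(F)$ are Morita equivalent.
\item[(d)] For every field $K'$, the rings $L_{K'}(E)$ and $L_{K'}(F)$ are Morita equivalent.
\item[(e)] $K_i^\tp(C^*(E))\cong K_i^\tp(C^*(F))$ for $i=0,1$.
\item[(f)] The $C^*$-algebras $C^*(E)$ and $C^*(F)$ are strongly Morita equivalent.
\item[(g)] $E\sim_M F$.
\item[(h)] There are simple graphs $E=E_0,E_1,\dots,E_\ell=F$ and nonempty sets $V_i\subseteq E_i^0$ and $W_i\subseteq E_{i+1}^0$ with $V_iL_K(E_i)V_i\cong W_iL_K(E_{i+1})W_i$ for $0\leq i<\ell$.
\end{itemize}
When $K$ has no free quotients, they are also equivalent to:
\begin{itemize}
\item[(i)] $K_j^\alg(L_K(E))\cong K_j^\alg(L_K(F))$ for $j=0,1$.
\end{itemize}
\end{theorem}

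\begin{proof}
(b)$\implies$(g). By Theorem~\ref{moves-thm}, condition (b) is unaffected when $E$ and $F$ are replaced by move equivalent graphs. So by Proposition~\ref{positive-prop} we may assume that both are positive, that both have $k\geq2$ regular vertices, and that $P_E$ and $P_F$ have upper left entry $1$. These matrices have the same size $k\times n$, where $n=k+|E^0_\sing|>k$. By \eqref{alg-eq} we have $\coker P_E^t\cong\coker P_F^t$. Proposition~\ref{border-prop} gives $P_E\approx P_F$, and \eqref{approx-eq} gives $E\sim_M F$.

(g)$\implies$(d), (f), and (h). These follow from Theorem~\ref{moves-thm}, since a graph that is move equivalent to $E$ is simple.

(d)$\implies$(a) is trivial, and (h)$\implies$(a) holds because every nonzero corner of a simple ring is full.

(a)$\implies$(c) is Lemma~\ref{extend-lem}.

(c)$\implies$(b). The algebras over $\overline{K}$ have isomorphic $K$-groups. So $|E^0_\sing|=|F^0_\sing|$ by Lemma~\ref{count-lem} applied to $\overline{K}$, and the $K_0^\alg$-group does not depend on the field by \eqref{alg-eq}.

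(f)$\implies$(e)$\implies$(b). The first implication is the Morita invariance of topological $K$-theory. The second follows from \eqref{rank-eq}, \eqref{top-eq}, and \eqref{alg-eq}.

Thus (a)--(h) are equivalent. Finally, (a) always implies (i), and if $K$ has no free quotients then (i) implies (b) by Lemma~\ref{count-lem}.
\end{proof}

\begin{remark}
The equivalence of (e), (f), and (g) is the case of \cite[Theorem~4.8]{Sor} in which there is an infinite emitter, so we have reproved that result as well. Its proof above uses neither Lemma~\ref{extend-lem} nor any information about $K_1^\alg$.
\end{remark}

\end{document}
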